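# Oplax functors beyond generic bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker described oplax functors out of a generic bicategory by comultiplications attached to its generic 2-cells. We remove the genericity hypothesis. For an arbitrary class of 2-cells in an arbitrary bicategory, we give a necessary and sufficient condition for such a description to hold. We also describe all oplax functors out of the non-generic bicategory of polynomials with general 2-cells. Finally, we extend Walker's theorem to (∞,2)-categories, where genericity can be replaced by contractibility of categories of factorisations.

## 1. Introduction

We write $a;b$ for composition of 1-cells in diagrammatic order.

### Known results

Walker [W1] calls a bicategory $\mathscr A$ *generic* if every functor $\mathscr A(c,-;-)$ is a coproduct of representables. His main theorem [W1, Theorem 19] concerns a "coherent" class of generic 2-cells $\delta\colon c\to l;r$ in such a bicategory. It identifies oplax functors $L\colon\mathscr A\to\mathscr C$ with families of comultiplications $Lc\to Ll;Lr$ and counits satisfying comonad-like axioms. It applies to spans and to polynomials with cartesian 2-cells.

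To my knowledge this remains the most general result of its kind. It does not cover polynomials with general 2-cells, which are not generic. For those, Walker [W2] classified the pseudofunctors and the adjunction-preserving normal oplax functors, following Dawson, Paré and Pronk [DPP] for spans.

Separately, lax functors are known to be monads for a convolution structure: see Day [D] and Arkor [A]. Higher-categorical convolution is developed by Lurie [HA, §2.2.6] and by Blom, Loubaton and Ruit [BLR].

### New results

* **Theorem A (§2).** Let $\Delta$ be any class of 2-cells $c\to l;r$ in any bicategory. The comonad-like description holds for $\Delta$ and all targets if and only if two explicit conditions hold, one on binary cells and one on ternary cells. This recovers Walker's theorem. It also shows that his definition of coherent class needs a small correction (§3).
* **Theorem B (§4).** All oplax functors out of polynomials with general 2-cells have a description that does not use composition of polynomials. Two axioms are added to Walker's, and the second is not a consequence of the others.
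* **Theorem C (§5).** For an arbitrary (∞,2)-category, a simplicial system of cells determines oplax structures whenever its categories of factorisations are weakly contractible. This condition is necessary and sufficient for the system to determine the whole convolution structure.
* **Theorem D (§6).** Walker's description of oplax functors and icons holds for every (∞,2)-category whose composition functors are local right adjoints. This includes spans and polynomials in ∞-categories.

The condition in Theorem C is a form of Guitart's exactness [G]. Walker observed in [W3] that composition in a generic bicategory is an absolute left extension, which is the binary case of this condition.

## 2. The criterion for bicategories

Let $\mathscr A$ be a bicategory, small in some universe. Juxtaposition denotes vertical composition, read from right to left. We suppress associators and unitors.

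An *$n$-ary cell* is a 2-cell $c\to a_1;\dots;a_n$ together with the list $(a_i)$. Nullary cells $c\to 1_X$ are *augmentations*. A *local functor* $L\colon\mathscr A\to\mathscr C$ is a map on objects together with functors on hom-categories.

Fix any class $\Delta$ of binary cells. A *morphism* from $\delta\colon c\to l;r$ to $\delta'\colon c'\to l';r'$ is a triple $(\xi,\xi_1,\xi_2)$ with $(\xi_1;\xi_2)\delta=\delta'\xi$. A *$\Delta$-square* consists of four members of $\Delta$,
$$\delta_1\colon c\to h;r,\quad \delta_2\colon h\to l;m,\quad \delta_3\colon c\to l;k,\quad \delta_4\colon k\to m;r,$$
with $(\delta_2;r)\delta_1=(l;\delta_4)\delta_3$. This ternary cell is the *value* of the square.

**Definition.** A *$\Delta$-structure* on a local functor $L$ consists of 2-cells $\Phi_\delta\colon Lc\to Ll;Lr$ for $\delta\colon c\to l;r$ in $\Delta$, and $\Lambda_\epsilon\colon Lc\to 1_{LX}$ for augmentations $\epsilon\colon c\to1_X$, such that:

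* **(a)** $(L\xi_1;L\xi_2)\Phi_\delta=\Phi_{\delta'}L\xi$ for every morphism between members of $\Delta$;
* **(b)** $\Lambda_{\epsilon\xi}=\Lambda_\epsilon L\xi$;
* **(c)** $(\Phi_{\delta_2};Lr)\Phi_{\delta_1}=(Ll;\Phi_{\delta_4})\Phi_{\delta_3}$ for every $\Delta$-square;
* **(d)** $(\Lambda_\epsilon;Lr)\Phi_\delta=L((\epsilon;r)\delta)$ for every augmentation $\epsilon$ of $l$;
* **(e)** $(Ll;\Lambda_\epsilon)\Phi_\delta=L((l;\epsilon)\delta)$ for every augmentation $\epsilon$ of $r$.

In Walker's setting these are equivalent to his axioms (§3).

An oplax structure $(\varphi,\lambda)$ on $L$ has iterated constraints $\varphi^{(n)}\colon L(a_1;\dots;a_n)\to La_1;\dots;La_n$, with $\varphi^{(0)}=\lambda$ and $\varphi^{(1)}=1$. By the oplax axioms, $\gamma\mapsto\varphi^{(n)}L\gamma$ respects substitution of cells. Hence
$$\Phi_\delta=\varphi_{l,r}L\delta,\qquad \Lambda_\epsilon=\lambda_XL\epsilon$$
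is a $\Delta$-structure. We say that **$\Delta$ presents $\mathscr A$** if this restriction map from oplax structures to $\Delta$-structures is bijective for every $\mathscr C$ and every $L$.

A *factorisation* of a binary cell $\gamma$ is a tuple $[\zeta,\delta,\alpha,\beta]$ with $\delta\in\Delta$ and $\gamma=(\alpha;\beta)\delta\zeta$. *Equivalence* of factorisations is generated by two moves.

* **(M1)** For a morphism $(\xi,\xi_1,\xi_2)\colon\delta\to\delta'$ between members of $\Delta$,
$$[\zeta,\delta,\alpha\xi_1,\beta\xi_2]\sim[\xi\zeta,\delta',\alpha,\beta].$$
* **(M2)** For a $\Delta$-square and an augmentation $\epsilon$ of its middle 1-cell $m$,
$$[\zeta,\delta_1,\alpha(l;\epsilon)\delta_2,\beta]\sim[\zeta,\delta_3,\alpha,\beta(\epsilon;r)\delta_4].$$

**Theorem A.** *The class $\Delta$ presents $\mathscr A$ if and only if both of the following hold.*

* **(Bin)** *Any two factorisations of the same binary cell are equivalent.*
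* **(Ter)** *For all composable $a_1,a_2,a_3$, the identity of $a_1;a_2;a_3$ has the form $(\alpha_1;\alpha_2;\alpha_3)\tau\zeta$, where $\tau$ is the value of a $\Delta$-square.*

### Proof of sufficiency

Apply (Ter) to $(a,b,1)$. It gives
$$1_{a;b}=\big(\alpha_1;(\alpha_2;\alpha_3)\delta_4\big)\delta_3\zeta.$$
So $1_{a;b}$ has a factorisation, and by precomposition so does every binary cell. If $[\zeta,\delta,\alpha,\beta]$ factorises $1_{a;b}$, then every oplax structure satisfies $\varphi_{a,b}=(L\alpha;L\beta)\Phi_\delta L\zeta$ and $\lambda_X=\Lambda_{\mathrm{id}}$. Thus **(Ter) alone makes restriction injective**.

Now let $(\Phi,\Lambda)$ be a $\Delta$-structure. To a factorisation assign the 2-cell $(L\alpha;L\beta)\Phi_\delta L\zeta$. This is invariant under (M1) by (a). It is invariant under (M2) because (e), (c) and (d) give, in turn,
$$\begin{aligned}
\big(L((l;\epsilon)\delta_2);Lr\big)\Phi_{\delta_1}
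&=(Ll;\Lambda_\epsilon;Lr)(\Phi_{\delta_2};Lr)\Phi_{\delta_1}\\
&=(Ll;\Lambda_\epsilon;Lr)(Ll;\Phi_{\delta_4})\Phi_{\delta_3}\\
&=\big(Ll;L((\epsilon;r)\delta_4)\big)\Phi_{\delta_3}.
\end{aligned}$$
By (Bin), this extends $\Phi$ to all binary cells, and the extension satisfies
$$\Phi_{(\alpha;\beta)\gamma\zeta}=(L\alpha;L\beta)\Phi_\gamma L\zeta.$$
Put $\varphi_{a,b}=\Phi_{1_{a;b}}$ and $\lambda_X=\Lambda_{\mathrm{id}}$. The last equation shows that $\varphi$ is natural and that $\Phi_\gamma=\varphi L\gamma$. Axiom (b) gives $\Lambda_\epsilon=\lambda L\epsilon$.

For associativity, let $U=(\varphi;1)\varphi$ and $V=(1;\varphi)\varphi$. Both are natural in three variables. Axiom (c) says that $U L\tau=VL\tau$ for the value $\tau$ of any $\Delta$-square. By (Ter) and naturality,
$$U_{a_1,a_2,a_3}=(L\alpha_1;L\alpha_2;L\alpha_3)\,U\,L\tau\,L\zeta,$$
and likewise for $V$. Hence $U=V$.

For the left unit law, factorise the unitor $a\to1;a$ as $(\epsilon;\beta)\delta\zeta$. By (d),
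$$(\lambda;La)\varphi_{1,a}=L\beta\,(\Lambda_\epsilon;Lr)\Phi_\delta\,L\zeta=L\big(\beta(\epsilon;r)\delta\zeta\big)=1.$$
The right unit law follows in the same way from (e). ∎

### Proof of necessity

We construct a universal target, using the standard construction of a 2-category from a multicategory by taking lists (compare [He]).

Consider finite planar rooted trees with edges labelled by 1-cells of $\mathscr A$. Each vertex has one input, on the root side, and is labelled by a cell matching its edges. A vertex has either no output (an augmentation), one output (any 2-cell), or two outputs (a member of $\Delta$). The *leaves* are the free output edges. Composing in $\mathscr A$ assigns to a tree $t$ with $n$ leaves an $n$-ary cell $|t|$.

Identify trees under the local replacements expressing (a)–(e) and functoriality in unary cells. These replacements preserve $|t|$. Let $\mathscr C$ be the 2-category with the objects of $\mathscr A$, with composable lists as 1-cells, and with lists of classes of trees as 2-cells. Its compositions are concatenation and grafting. The local functor $Lc=(c)$ has a $\Delta$-structure given by the one-vertex trees.

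Suppose $\Delta$ presents $\mathscr A$. Then this $\Delta$-structure comes from an oplax structure $(\varphi,\lambda)$. By induction on vertices, every tree with $n$ leaves equals $\varphi^{(n)}L|t|$ in $\mathscr C$. Therefore:

$(*)$ *Trees with the same value are related by local replacements.*

The values of $\varphi$ and $\lambda$ form an oplax structure on the identity local functor of $\mathscr A$. Its restriction is $\Phi_\delta=\delta$, $\Lambda_\epsilon=\epsilon$. By injectivity of restriction it is the trivial structure, so $|\varphi_{a,b}|=1_{a;b}$.

Call an edge *live* if it is a leaf or has a leaf beyond it. Call a binary vertex a *fork* if both its outputs are live.

*Proof of (Bin).* A tree $t$ with two leaves has exactly one fork $\delta$. Removing it leaves three one-leaf trees, with values $\zeta,\alpha,\beta$. This gives a factorisation $f(t)=[\zeta,\delta,\alpha,\beta]$ of $|t|$, and every factorisation arises in this way. By $(*)$, it suffices to show that a local replacement preserves the equivalence class of $f(t)$.

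If the replaced piece has at most one live output, it contains no fork, and $f(t)$ is unchanged. Otherwise it has two live outputs and is an instance of (a) or (c). An instance of (a) changes $f(t)$ by (M1). In an instance of (c), the remaining output carries a leafless tree, whose value is an augmentation $\epsilon$. There are three cases.

* If this output is $m$, the change is (M2).
* If it is $l$, the change is (M1) for the morphism $\big((\epsilon;k)\delta_3,\,(\epsilon;m)\delta_2,\,1\big)\colon\delta_1\to\delta_4$.
* If it is $r$, the change is (M1) for the morphism $\big((h;\epsilon)\delta_1,\,1,\,(m;\epsilon)\delta_4\big)\colon\delta_3\to\delta_2$.

*Proof of (Ter).* A tree with three leaves has two forks, which bracket the leaves in one of two ways. A replacement with at most two live outputs preserves this bracketing.

Trees representing $(\varphi;1)\varphi$ and $(1;\varphi)\varphi$ have different bracketings, and both have value $1_{a_1;a_2;a_3}$. By $(*)$, some tree with this value contains an instance of (c) with all three outputs live. Each of these outputs carries exactly one leaf. So the value of that tree has the form $(\alpha_1;\alpha_2;\alpha_3)\tau\zeta$. ∎

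### Transformations and icons

The remaining parts of Walker's theorem need only (Ter). Let $L,K$ be oplax functors, with constraints $\varphi,\psi$. Suppose we are given 1-cells $\vartheta_X\colon LX\to KX$ and 2-cells $\vartheta_a\colon La;\vartheta_Y\to\vartheta_X;Ka$ natural in $a\colon X\to Y$. Say that $\vartheta$ *respects* $\gamma\colon c\to a_1;\dots;a_n$ if
$$(1;\psi^{(n)}K\gamma)\,\vartheta_c=\vartheta_{a_1,\dots,a_n}\,(\varphi^{(n)}L\gamma;1),$$
where $\vartheta_{a_1,\dots,a_n}$ is the pasting of the $\vartheta_{a_i}$.

**Proposition 1.** *Under (Ter), $\vartheta$ is an oplax transformation if and only if it respects the members of $\Delta$ and the augmentations. In particular, this describes icons.*

*Proof.* The axioms of an oplax transformation say that $\vartheta$ respects the binary cells $1_{a;b}$ and the nullary cells $1_{1_X}$. By naturality, respected cells are closed under pre- and postcomposition with unary cells. Every binary or nullary cell is obtained in this way from those identities. Conversely, $1_{a;b}$ is so obtained from a member of $\Delta$, and $1_{1_X}$ is an augmentation. ∎

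## 3. Comparison with Walker's theorem

Call $\delta\colon c\to l;r$ *weakly generic* (compare [We]) if, whenever $(\alpha;\beta)\delta=(\alpha';\beta')\gamma$, there are $\xi_1,\xi_2$ with
$$\gamma=(\xi_1;\xi_2)\delta,\qquad\alpha'\xi_1=\alpha,\qquad\beta'\xi_2=\beta.$$
No uniqueness is required. Walker's generic cells have this property [W1, Remark 5].

**Corollary 2.** *A class of weakly generic cells presents $\mathscr A$ if and only if it satisfies (Ter).*

*Proof.* We show that (Ter) implies (Bin). Fix a factorisation $[\zeta_0,\delta_0,\alpha_0,\beta_0]$ of $1_{a;b}$. Let $[\zeta,\delta,\alpha,\beta]$ factorise $\gamma\colon c\to a;b$, and put $\xi=\zeta_0(\alpha;\beta)\delta$. Then $(\alpha;\beta)\delta=(\alpha_0;\beta_0)\delta_0\xi$. Weak genericity gives a morphism $(\xi,\xi_1,\xi_2)\colon\delta\to\delta_0$ with $\alpha_0\xi_1=\alpha$ and $\beta_0\xi_2=\beta$. By (M1), the given factorisation is equivalent to $[\zeta_0\gamma,\delta_0,\alpha_0,\beta_0]$, which depends only on $\gamma$. ∎

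A *coherent class* [W1, Definition 16] in a generic bicategory is a class $\Delta$ of generics, together with a class of augmentations, such that:

1. every generic and every augmentation is isomorphic to a chosen one;
2. every pair $\delta_1\colon c\to h;r$, $\delta_2\colon h\to l;m$ in $\Delta$ extends to a $\Delta$-square;
3. for every domain $c$ of a member of $\Delta$, there are chosen $\delta_0\colon c\to n;c$ and $\epsilon_0$ with $(\epsilon_0;c)\delta_0=1$, and similarly on the right.

For such a class, Walker's data are exactly $\Delta$-structures. His counits extend uniquely to all augmentations by naturality. He imposes (d) only for pairs $(\delta_0,\epsilon_0)$ as in 3, but the general case follows. Given $\delta$ and $\epsilon$, put $\xi=(\epsilon;r)\delta$, so that $(\epsilon_0;\xi)\delta_0=(\epsilon;r)\delta$. Genericity of $\delta_0$ gives a morphism $(1,\xi_1,\xi)\colon\delta_0\to\delta$ with $\epsilon\xi_1=\epsilon_0$. Hence
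$$(\Lambda_\epsilon;Lr)\Phi_\delta=(\Lambda_{\epsilon_0};L\xi)\Phi_{\delta_0}=L\xi.$$
The argument for (e) is symmetric.

Suppose the isomorphisms of generics in 1 can be taken to be identities on domains, as in Walker's cartesian, span and polynomial examples. Then (Ter) holds. Factor the identity of $(a_1;a_2);a_3$ through some $\delta_1$, factor the resulting $h\to a_1;a_2$ through some $\delta_2$ with domain $h$, and apply 2. So Corollary 2 and Proposition 1 recover his theorem.

Without some such proviso, the theorem as literally stated fails.

**Example 3.** Take the monoidal category equivalent to the discrete monoid $(\mathbb N,+)$ that has two uniquely isomorphic objects $n,n'$ of each weight $n$. Let the unit and all tensor products be unprimed. Write $|l|$ for the weight of $l$. Every binary cell is generic.

Let $\Delta$ consist of the cells $c\to l;r$ such that $c$ is unprimed, and either $l$ is primed or $|r|=0$. Choose all augmentations. Conditions 1 and 3 are clear. In condition 2, $h$ is unprimed, so $|r|=0$, and taking $k$ unprimed completes the square. Thus $\Delta$ is coherent, and every $\Delta$-square has $|r|=0$.

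Let $L$ be the constant functor to the one-object monoidal category with endomorphisms $(\mathbb Z,+)$. Put $\Lambda=0$ and $\Phi_{c\to l;r}=f(|l|,|r|)$, where $f(1,2)=1$ and $f$ vanishes elsewhere. This satisfies (a)–(e). It does not come from an oplax structure, because associativity at $(1,1,1)$ would require $f(2,1)=f(1,2)$.

Theorem A also applies where there are not enough generic cells.

**Example 4 (relations).** Let $\mathcal E$ be a regular category. For maps $s,h,t$ with a common domain $T$, let $\delta_T$ be the inclusion of relations
$$\mathrm{im}(s,t)\subseteq\mathrm{im}(s,h);\mathrm{im}(h,t).$$
These cells present $\mathbf{Rel}(\mathcal E)$.

For (Bin), a factorisation of $c\subseteq a;b$ through $\delta_T$ gives a map $T\to P=a\times_Yb$. So it is related by (M1) to the unique factorisation through $\delta_P$. For (Ter), use the square determined by the four projections of $a_1\times_Ya_2\times_{Y'}a_3$ to the four objects.

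The bicategory $\mathbf{Rel}(\mathbf{Set})$ is not generic. The identity of the composite of the full relations $1\to\{0,1\}\to1$ factors through each singleton, and these two factorisations have no common refinement.

## 4. Polynomials with general 2-cells

Let $\mathcal E$ be locally cartesian closed. We use its internal language and the following description of $\mathbf{Poly}(\mathcal E)$ from [GK].

A polynomial $(s,p,t)$ is a diagram $X\xleftarrow{s}E\xrightarrow{p}B\xrightarrow{t}Z$. Elements $x\in B$ are *shapes*, and elements of the fibre $E_x$ are *directions*. A 2-cell to $(s',p',t')$ consists of a map $g\colon B\to B'$ over $Z$ and maps $E'_{g(x)}\to E_x$ over $X$. It is *cartesian* if the latter maps are invertible. It is then written as the pair of maps forming a pullback square.

A map $v\colon E'\to E$ gives a 2-cell $v^\sharp\colon(s,p,t)\to(sv,pv,t)$. Every 2-cell is some $v^\sharp$ followed by a cartesian 2-cell.

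A shape of $a;b$ is a shape $x$ of $b$ together with a map $f$, over the middle object, from the directions of $x$ to the shapes of $a$. Its directions are the pairs $(\tau,e)$, with $\tau$ a direction of $x$ and $e$ a direction of $f(\tau)$.

Let $d=(s,p,h,q,t)$ denote a diagram
$$X\xleftarrow{s}E\xrightarrow{p}T\xrightarrow{q}B\xrightarrow{t}Z,\qquad h\colon T\to Y.$$
It gives a cartesian cell $\delta_d\colon(s,qp,t)\to(s,p,h);(h,q,t)$. This sends a shape $x$ to $(x,T_x\hookrightarrow T)$ and a direction $(\tau,e)$ to $e$.

**Theorem B.** *Oplax structures on a local functor $L\colon\mathbf{Poly}(\mathcal E)\to\mathscr C$ correspond bijectively to families*
$$\Phi_d\colon L(s,qp,t)\to L(s,p,h);L(h,q,t),\qquad\Lambda_h\colon L(h,1,h)\to1$$
*satisfying the following axioms whenever the terms are defined.*

* **(P1)** *$\Lambda_{hf}=\Lambda_hL(f,f)$. If $(f,g,k)\colon(E,T,B)\to(E',T',B')$ lies over $X,Y,Z$ and forms two pullback squares, then $(L(f,g);L(g,k))\Phi_d=\Phi_{d'}L(f,k)$.*
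* **(P2)** $(\Phi_{s,p,h,q,k};1)\Phi_{s,qp,k,r,t}=(1;\Phi_{h,q,k,r,t})\Phi_{s,p,h,rq,t}$.
* **(P3)** $(\Lambda_s;1)\Phi_{s,1,s,p,t}=1=(1;\Lambda_t)\Phi_{s,p,t,1,t}$.
* **(P4)** *For $v\colon E'\to E$, we have $(Lv^\sharp;1)\Phi_d=\Phi_{sv,pv,h,q,t}\,Lv^\sharp$.*
* **(P5)** *For $u\colon T'\to T$, with $E\xleftarrow{v}E'\xrightarrow{p'}T'$ a pullback of $p$ and $u$,*
$$(1;Lu^\sharp)\Phi_d=(L(v,u);1)\,\Phi_{sv,p',hu,qu,t}\,Lv^\sharp.$$

*Axiom (P5) does not follow from the others, even when $\mathcal E$ is the category of finite sets.*

*Proof.* By [W1, §3.3], the $\delta_d$ form a coherent class in the sub-bicategory $\mathbf{Poly}_c(\mathcal E)$ of cartesian 2-cells, and Walker's axioms for it are (P1)–(P3). Moreover, every cartesian binary cell is $(\alpha;\beta)\delta_d$ with $\alpha,\beta$ cartesian. By §3, families satisfying (P1)–(P3) therefore correspond to oplax structures on the restriction of $L$ to $\mathbf{Poly}_c(\mathcal E)$.

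It remains to show that $\varphi$ is natural for all 2-cells exactly when (P4) and (P5) hold. In the situations of these two axioms we have, respectively,
$$(v^\sharp;1)\delta_d=\delta_{sv,pv,h,q,t}\,v^\sharp,\tag{1}$$
$$(1;u^\sharp)\delta_d=((v,u);1)\,\delta_{sv,p',hu,qu,t}\,v^\sharp.\tag{2}$$
Indeed, both sides of (1) send $x$ to $(x,T_x\hookrightarrow T)$ and $(\tau,e')$ to $v(e')$. Both sides of (2) send $x$ to $(x,u\colon T'_x\to T)$ and $(\tau',e)$ to $e$. So naturality of $\varphi$ implies (P4) and (P5).

Conversely, write $1_{a;b}=(\alpha;\beta)\delta_d$ with $\alpha,\beta$ cartesian. Given any $w\colon b\to b'$, write $w\beta=\beta'u^\sharp$ with $\beta'$ cartesian. In the notation of (P5), put $\kappa=(v,u)$ and $d'=(sv,p',hu,qu,t)$. Using (P5), cartesian naturality and (2),
$$\begin{aligned}
(1;Lw)\varphi_{a,b}&=(L\alpha;L\beta')(1;Lu^\sharp)\Phi_d\\
&=(L(\alpha\kappa);L\beta')\Phi_{d'}Lv^\sharp\\
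&=\varphi_{a,b'}L\big((\alpha\kappa;\beta')\delta_{d'}v^\sharp\big)=\varphi_{a,b'}L(1;w).
\end{aligned}$$
Given $w\colon a\to a'$, write $w\alpha=\alpha'v^\sharp$ with $\alpha'$ cartesian. Then (P4) and (1) give
$$(Lw;1)\varphi_{a,b}=(L\alpha';L\beta)\Phi_{sv,pv,h,q,t}Lv^\sharp=\varphi_{a',b}L(w;1).$$
This proves the bijection.

For the last claim, let $\mathcal E$ be finite sets and regard $\Delta=\{\delta_d\}$ as a class in $\mathbf{Poly}(\mathcal E)$. It satisfies (Ter). We show that (Bin) fails.

Let $y^n\colon1\to1$ have one shape and $n$ directions. Consider a factorisation $[\zeta,\delta_d,\alpha,\beta]$ of the unique cell $y^0\to y^0;y^2$. Here $\zeta$ picks a shape $x$, and $\beta$ gives a map $2\to T_x$. Both moves compose this map with an injection:

* In (M1), $\xi_2$ agrees with $\xi$ on shapes. Its map on directions, followed by the shape map of $\xi_1$, is an inclusion.
* In (M2), $(\epsilon;r)\delta_4$ is the identity on shapes. On directions it is a section of the middle map of $m$.

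So injectivity of $2\to T_x$ is invariant under equivalence. Both possibilities occur: take $E=\varnothing$, $B=1$, and $T=1$ or $T=2$.

By Theorem A and the injectivity of restriction, some $\Delta$-structure does not come from an oplax structure. It satisfies (P1)–(P4), which are instances of (a)–(e). By (b), its counits are determined by the $\Lambda_h$. Hence it violates (P5). ∎

## 5. The criterion for (∞,2)-categories

### Conventions

Fix a space $S$ of objects. Let $\mathbb S$ be the ∞-category of lists $x=(X_0,\dots,X_n)$ in $S$. It is the right fibration with fibres $S^{n+1}$ over the simplex category $\mathbf{Ord}$. An arrow is *inert* if it lies over an interval inclusion, and *active* if it lies over a map preserving both endpoints. The *edges* of $x$ are its intervals $(X_{i-1},X_i)$.

A *diagram* is a functor $D\colon\mathbb S^{\mathrm{op}}\to\mathbf{Cat}_\infty$. We write $\int D\to\mathbb S$ for its cartesian fibration, and $d_{ij}\in D(X_i,X_j)$ for the restrictions of $d\in D(x)$.

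An *(∞,2)-category on $S$* is a diagram $A$ such that $A(x)\to\prod_eA(e)$, with $e$ ranging over the edges, is an equivalence for all $x$. In particular $A(X_0)\simeq *$. We write $\otimes\colon A(x)\to A(X_0,X_n)$ for composition.

An *oplax map* $D\to C$ is a functor $\int D\to\int C$ over $\mathbb S$ that preserves cartesian arrows over inert arrows. These form a full subcategory $\mathrm{Opl}(D,C)$ of the functors over $\mathbb S$. For (∞,2)-categories this is the usual definition of oplax functors and icons. Fixing $S$ loses nothing, since the target can be pulled back along any map on objects. Sources are small, and targets may be large.

We use the following standard facts.

* **(F1)** Cartesian and cocartesian fibrations are exponentiable [AF]. Over $[1]$, they are the mapping cylinders of their transport functors [HTT, §3.2.2].
* **(F2)** The space of natural transformations $F\Rightarrow G$ is the limit of $\mathrm{Map}(Fi,Gi')$ over the twisted arrow category of arrows $i\to i'$ [GHN, §5].
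* **(F3)** Functors $\int D\to\mathcal X$ over $\mathbb S$ correspond to natural families $D(x)\to\mathrm{Fun}_{/\mathbb S}(\mathbb S_{/x},\mathcal X)$, by restriction along cartesian sections [GHN, §7].
* **(F4)** A cartesian fibration whose transport functors have left adjoints is cocartesian, and its cocartesian arrows are given by units [HTT, §5.2.2]. If the base has an initial object, evaluation there identifies cocartesian sections with the fibre [HTT, §3.3.3].

### Convolution

Let $D$ be a diagram and $C$ an (∞,2)-category. For functors $L\colon D(X_0,X_n)\to C(X_0,X_n)$ and $M_i\colon D(X_{i-1},X_i)\to C(X_{i-1},X_i)$, define
$$\mathrm{Cell}_D(L;M_1,\dots,M_n)=\mathrm{Nat}_{d\in D(x)}\big(L(d_{0n}),\ M_1(d_{01});\dots;M_n(d_{n-1,n})\big).$$
The next lemma says that oplax maps are the many-object comonads for these spaces of cells. Its construction is modelled on [HA, §2.2.6]. No Segal condition on $D$ is assumed.

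For $\phi\colon x\to y$ and an interval $I$ of $x$, let $\phi_!I$ be the smallest interval containing $\phi(I)$.

**Lemma 5.** *There is an ∞-category $H(D,C)$ over $\mathbb S$, contravariantly functorial for oplax maps in $D$, with the following properties.*

1. *Its objects over $x$ are the lists of functors $L_e\colon D(e)\to C(e)$, indexed by the edges of $x$.*
2. *The space of arrows $(L_e)\to(M_{e'})$ over $\phi\colon x\to y$ is $\prod_e\mathrm{Cell}_D\big(L_e;(M_{e'})_{e'\subseteq\phi_!e}\big)$.*
3. *Naturally in $D$, the ∞-category $\mathrm{Opl}(D,C)$ is the full subcategory of those sections of $H(D,C)$ that send inert arrows to arrows with invertible components.*

*Proof.* By (F1), define $Q\to\mathbb S$ by
$$\mathrm{Fun}_{/\mathbb S}(K,Q)\simeq\mathrm{Fun}_{/\mathbb S}\big(K\times_{\mathbb S}\textstyle\int D,\ \int C\big).$$
Its objects over $x$ are functors $D(x)\to C(x)$. Its arrows $F\to G$ over $\phi$ are transformations $F\phi^*\Rightarrow\phi^*G$. Call such an arrow *strong* if this transformation is invertible. Oplax maps are the sections of $Q$ that send inert arrows to strong arrows.

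Let $\mathcal J$ be the full subcategory of $\mathrm{Fun}([1],\mathbb S)$ on the inert arrows $x|_I\to x$, written $(x,I)$. Let $s,t\colon\mathcal J\to\mathbb S$ be source and target. The functor $t$ is a cocartesian fibration. Its fibres are the posets $\mathrm{Int}(x)$ of nonempty intervals, and its transport is $\phi_!$. By (F1), define $\widetilde H\to\mathbb S$ by
$$\mathrm{Fun}_{/\mathbb S}(K,\widetilde H)\simeq\mathrm{Fun}_{/\mathbb S}(K\times_{\mathbb S,t}\mathcal J,\ Q),$$
where the fibre product lies over $\mathbb S$ through $s$.

Let $H(D,C)\subseteq\widetilde H$ be the full subcategory of functors $\mathrm{Int}(x)\to Q$ that send all arrows to strong arrows. Precomposition with an oplax map preserves strong arrows over inert arrows. This gives the functoriality in $D$.

(1) An object over $x$ is a natural family of functors $D(x|_I)\to C(x|_I)$. The diagram $I\mapsto C(x|_I)=\prod_{e\subseteq I}C(e)$ is right Kan extended from the discrete set of edges. So such a family is just a list $(L_e)$.

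(2) By (F1), an arrow $F\to G$ over $\phi$ is a transformation $F\Rightarrow G\phi_!$ lying over the maps $x|_I\to y|_{\phi_!I}$. By (F2), the space of these is the limit of
$$T(I,I')=\{\text{arrows }F(I)\to G(\phi_!I')\text{ of }Q\text{ over }x|_I\to y|_{\phi_!I'}\}.$$
The limit is over pairs $I\subseteq I'$, with an arrow $(I,I')\to(J,J')$ when $J\subseteq I\subseteq I'\subseteq J'$.

The space $T(I,I')$ consists of transformations between functors into $\prod_{e\subseteq I}C(e)$. Since the arrows $F(e)\to F(I)$ are strong, restriction gives
$$T(I,I')\simeq\prod_{e\subseteq I}T(e,I').$$
This says that $T$ is right Kan extended from the pairs $(e,I')$ with $e$ an edge. Those pairs form a disjoint union of posets with initial objects $(e,e)$. Hence $\lim T\simeq\prod_eT(e,e)$, which is the stated space.

(3) Sections of $\widetilde H$ are functors $G\colon\mathcal J\to Q$ over $s$. The functor $s$ has the fully faithful left adjoint $x\mapsto1_x$, so it is a localisation. Thus $F\mapsto Fs$ identifies sections of $Q$ with those $G$ that invert the counits $(x|_I,I)\to(x,I)$. Moreover, $Fs$ is a section of $H(D,C)$ exactly when $F$ is an oplax map.

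It remains to show that a section $G$ of $H(D,C)$ inverts the counits exactly when its components on inert arrows are invertible. For inert $\phi$, the $e$-component is $G$ applied to $(x,e)\to(y,\phi e)$. The functor $s$ inverts this arrow, which proves one direction.

Conversely, $G$ sends a counit to a transformation of functors into $\prod_{e\subseteq I}C(e)$. By strongness, its projection to $C(e)$ is a whiskering of the $e$-component at the inert arrow $x|_I\to x$. So it is invertible if those components are. ∎

### Exactness

Let $A$ be an (∞,2)-category and $\pi\colon D\to A$ an oplax map. For $d\in D(x)$, apply $\pi$ to the cartesian arrow $d_{0n}\to d$. This gives a cell
$$\delta_d\colon\pi(d_{0n})\to\otimes\,\pi(d),$$
natural in $d$. So $D$ parametrises a system of cells of $A$.

For $a\in A(x)$, put $D(x)_{/a}=D(x)\times_{A(x)}A(x)_{/a}$. The cells $\delta_d$ define a functor
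$$\theta_a\colon D(x)_{/a}\longrightarrow A(X_0,X_n)_{/\otimes a}.$$
Call $\pi$ **exact** if every $\theta_a$ is cofinal, for all $n\geq0$. By Quillen's Theorem A [HTT, 4.1.3.1], this means that for every cell $c\to\otimes a$, the ∞-category of its factorisations
$$c\to\pi(d_{0n})\xrightarrow{\ \delta_d\ }\otimes\,\pi(d)\xrightarrow{\ \otimes\alpha\ }\otimes\, a$$
is weakly contractible.

**Theorem C.**

1. *The map $\pi$ is exact if and only if $\pi^*\colon H(A,C)\to H(D,C)$ is fully faithful for every $C$.*
2. *In that case $\pi^*\colon\mathrm{Opl}(A,C)\to\mathrm{Opl}(D,C)$ is fully faithful. Its essential image consists of the maps whose functors $D(X,Y)\to C(X,Y)$ factor through $\pi$.*

*Proof.* By Lemma 5(2), full faithfulness in part 1 means that all the maps
$$\mathrm{Cell}_A(L;M_1,\dots,M_n)\to\mathrm{Cell}_D(L\pi;M_1\pi,\dots,M_n\pi)\tag{3}$$
are equivalences. The map (3) restricts along $\pi$ and precomposes with $L\delta_d$.

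Suppose $\pi$ is exact. For every $a$, cofinality gives
$$\operatorname*{colim}_{D(x)_{/a}}L\pi(d_{0n})\simeq\operatorname*{colim}_{c\to\otimes a}Lc\simeq L(\otimes a).$$
These colimits exist because the slice has a terminal object. So $L\delta$ exhibits $L\circ\otimes$ as the pointwise left Kan extension of $d\mapsto L\pi(d_{0n})$ along $\pi\colon D(x)\to A(x)$. Its universal property says that (3) is an equivalence.

Conversely, let every hom of $C$ be the opposite of the ∞-category of spaces, with composition given by the product of spaces. Then $L$ and the $M_i$ are presheaves. Take $M_i$ to be represented by $a_i$. By the Yoneda lemma, (3) becomes
$$L(\otimes a)\to\lim_{(D(x)_{/a})^{\mathrm{op}}}L\pi(d_{0n}).$$
If this is an equivalence for every presheaf $L$, then
$$\operatorname*{colim}_{D(x)_{/a}}\mathrm{Map}(c,\pi(d_{0n}))\to\mathrm{Map}(c,\otimes a)$$
is an equivalence for every $c$. Its fibres are the classifying spaces of the categories of factorisations. Hence $\pi$ is exact.

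For part 2, a fully faithful functor over $\mathbb S$ is fully faithful on sections. The image consists of the sections that land in its essential image. The case $n=1$ of (3) shows that invertibility of components is reflected. Now apply Lemma 5(1) and (3). ∎

We do not claim that the conclusion of part 2 alone implies exactness.

## 6. Generic (∞,2)-categories

A functor $T\colon\mathcal U\to\mathcal V$ is a *local right adjoint* if each $\mathcal U_{/u}\to\mathcal V_{/Tu}$ has a left adjoint. Equivalently, for each $b$, every slice of $\mathcal K=b\downarrow T$ has an initial object. Call $\delta\in\mathcal K$ *generic* if every arrow $\delta\to f$ is initial in $\mathcal K_{/f}$.

For a local right adjoint, the generic arrows are exactly the units of the sliced adjunctions. Generics are units by definition. Conversely, if $\delta\to f$ is initial in $\mathcal K_{/f}$, then $1_\delta$ is initial in $\mathcal K_{/\delta}$. Given $\delta\to f'$, choose an initial $\delta'\to f'$. The induced $\delta'\to\delta$ is also initial in $\mathcal K_{/\delta}$, so it is invertible.

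In particular, generics for an identity functor are invertible, and generics for a product of local right adjoints are tuples of generics.

Call an (∞,2)-category $A$ **generic** if its binary composition functors are local right adjoints. Walker's generic bicategories are examples. Local right adjoints are closed under composition and finite products, and include every functor out of a point. So $\phi^*$ is a local right adjoint for every active $\phi$, and we have generic cells of every arity.

An arrow $a\to b$ of $\int A$ over $\phi$ has one *component* cell $a_e\to\otimes(b|_{\phi_!e})$ for each edge $e$. Call the arrow *generic* if all its components are generic. Over an inert $\phi$, this means that it is cartesian. Define
$$\mathrm{Gen}_A(x)\subseteq\mathrm{Fun}_{/\mathbb S}\big(\mathbb S_{/x},\textstyle\int A\big)$$
to be the full subcategory of functors sending every arrow to a generic arrow. This is a diagram. By (F3), evaluation at $1_x$ is an oplax map $\pi\colon\mathrm{Gen}_A\to A$.

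**Theorem D.** *Let $A$ be a generic (∞,2)-category. Then $d\mapsto\delta_d$ identifies $\mathrm{Gen}_A(x)$ with the full subcategory of $A(X_0,X_n)\downarrow\otimes$ on the generic cells. The map $\pi$ is exact, and for every (∞,2)-category $C$,*
$$\mathrm{Opl}(A,C)\simeq\mathrm{Opl}(\mathrm{Gen}_A,C).$$

Thus an oplax functor is a homotopy-coherent family of comultiplications $Lc\to Ll_1;\dots;Ll_n$, indexed by the generic cells.

*Proof.* Identify $\mathbb S_{/x}$ with $\mathbf{Ord}_{/[n]}$, whose objects are the nonempty nondecreasing sequences in $[n]$. Let $\mathrm{Act}$ be the subcategory of sequences that begin at $0$ and end at $n$, with active maps. It has initial object $\bot=(0,n)$ and terminal object $\top=(0,1,\dots,n)$. Let $\mathcal G$ be the ∞-category of functors $\mathrm{Act}\to\int A$ over $\mathbb S$ that send all arrows to generic arrows.

*Step 1: restriction $\mathrm{Gen}_A(x)\to\mathcal G$ is an equivalence.* For a sequence $\tau$, let $0\tau n$ be obtained by adding a new first entry $0$ and a new last entry $n$. This defines a functor $\mathbf{Ord}_{/[n]}\to\mathrm{Act}$, with natural inert inclusions $\iota\colon\tau\to0\tau n$.

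For $P\in\mathcal G$, define $EP$ by the cartesian lift $EP(\tau)\to P(0\tau n)$ of $\iota$. This is functorial in $P$. The components of $EP(\tau\to\tau')$ are the inner components of $P(0\tau n\to0\tau'n)$, so $EP\in\mathrm{Gen}_A(x)$.

For $F\in\mathrm{Gen}_A(x)$, the arrows $F(\iota)$ are cartesian. Hence $E(F|_{\mathrm{Act}})\simeq F$, naturally in $F$.

For $\sigma\in\mathrm{Act}$, collapsing the added entries onto the endpoints gives a natural active map $\kappa\colon0\sigma n\to\sigma$ with $\kappa\iota=1$. The composite
$$EP(\sigma)\to P(0\sigma n)\xrightarrow{P\kappa}P(\sigma)$$
therefore lies over the identity. Its components are the inner components of $P\kappa$. These are unary generics, hence invertible. So $(EP)|_{\mathrm{Act}}\simeq P$, naturally in $P$.

*Step 2: each $\theta_a$ is an equivalence.* For $a\in A(x)$, put
$$\mathcal B=\mathrm{Act}\times_{\mathbb S_{/x}}\big(\textstyle\int A\big)_{/a}.$$
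This is a cartesian fibration over $\mathrm{Act}$ with fibres $A(\sigma)_{/\sigma^*a}$. Its transport functors have left adjoints because $A$ is generic. By (F4) it is cocartesian, and its cocartesian arrows are exactly the generic ones.

Since $\top$ is terminal, a section of $\mathcal B$ is a functor $P\colon\mathrm{Act}\to\int A$ over $\mathbb S$ together with an arrow $P(\top)\to a$ in $A(x)$. By Step 1, the cocartesian sections form $\mathrm{Gen}_A(x)_{/a}$. By (F4), evaluation at $\bot$ is an equivalence onto $A(X_0,X_n)_{/\otimes a}$. This evaluation is $\theta_a$. In particular $\pi$ is exact.

*Step 3: conclusion.* Let $\mathcal G'$ be the ∞-category of generic cells in the statement. Then $\mathcal G'_{/a}$ is the ∞-category of units of the sliced adjunction at $a$. So it too is equivalent to $A(X_0,X_n)_{/\otimes a}$. Hence the functor $\mathrm{Gen}_A(x)\to\mathcal G'$ over $A(x)$ is an equivalence on every comma category $(-)_{/a}$.

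It follows that this functor is an equivalence. An object $g$ over $a$ is detected by the pair $(g,1_a)$. The space of arrows $g'\to g$ over $u\colon a'\to a$ is the mapping space from $(g',u)$ to $(g,1_a)$ in the comma category.

For $n=1$, generic cells are invertible, so $\pi\colon\mathrm{Gen}_A(X,Y)\to A(X,Y)$ is an equivalence. Theorem C(2) now gives the result. ∎

### Examples

**Spans.** Consider spans in an ∞-category $\mathcal E$ with pullbacks [Ha]. On slices, composition of spans with apexes $P,Q$ is
$$\mathcal E_{/P}\times\mathcal E_{/Q}\to\mathcal E_{/P\times_YQ},\qquad(P',Q')\mapsto P'\times_YQ'.$$
This has the left adjoint $T\mapsto(T,T)$, so Theorem D applies. The generic $n$-ary cells are the diagonals determined by an object $T$ with maps to $X_0,\dots,X_n$. These indexing data involve no pullbacks.

**Polynomials.** Let $\mathcal E$ be a locally cartesian closed ∞-category. Consider polynomial functors between its slices, with cartesian transformations. Evaluation at the terminal object identifies the slice of a hom-category over $P$ with $\mathcal E_{/P1}$. The inverse is $B\mapsto P(-)\times_{P1}B$.

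On slices, composition sends $(B\to P1,\ B'\to Q1)$ to $Q(B)\times_{Q1}B'$. This is the product, in $\mathcal E_{/QP1}$, of $Q(B)$ and the pullback of $B'$. Each factor is a right adjoint in its own variable, since polynomial functors are local right adjoints. So composition is a local right adjoint, and Theorem D applies.

**Relations.** Theorem C also covers non-generic sources. For a regular category $\mathcal E$, let $\pi$ be the composite
$$D=\mathrm{Gen}_{\mathbf{Span}(\mathcal E)}\to\mathbf{Span}(\mathcal E)\xrightarrow{\ \mathrm{im}\ }\mathbf{Rel}(\mathcal E).$$
For a list $a$ of relations, $D(x)_{/a}$ has a terminal object, namely their iterated fibre product (or $X_0$ when $n=0$). The functor $\theta_a$ sends it to the terminal object $\otimes a$, so $\theta_a$ is cofinal. Thus $\pi$ is exact, and Theorem C describes oplax functors from $\mathbf{Rel}(\mathcal E)$ into every (∞,2)-category.
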